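\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheo}{Main Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\one}{\mathbf 1}
\newcommand{\rS}{\mathrm S}
\newcommand{\rR}{\mathrm R}
\newcommand{\rT}{\mathrm T}
\newcommand{\rZ}{\mathrm Z}
\newcommand{\rE}{\mathrm E}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ch}{char}

\begin{document}

\title[Verma modules over the N=1 BMS superalgebra]{A short proof of the structure theorems for Verma modules over the N=1 BMS superalgebra}
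\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang, Liu, Pei and Zhao determined the singular vectors, subsingular vectors, maximal submodules and composition series of Verma modules over the N=1 BMS superalgebra, together with the irreducible characters. We give a short, self-contained proof of these results. It uses a filtration under which the generators become creation and annihilation operators, and one scalar recursion that gives both the necessary and the sufficient condition for a subsingular vector.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The BMS algebra describes the asymptotic symmetries of flat gravity in three dimensions \cite{BC}. It also occurs in the theory of vertex operator algebras, under the name $W(2,2)$, and Zhang and Dong \cite{ZD} found when its Verma modules are irreducible. Jiang and Pei \cite{JP} studied the reducible ones by a method of Billig \cite{Bi}. Radobolja \cite{R} discovered that they can contain subsingular vectors. He obtained a necessary condition for this and conjectured that it is sufficient; see \cite{AR,JZ} for subsequent work.

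The N=1 BMS superalgebra $\g$ comes from flat supergravity \cite{BDMT} and has $W(2,2)$ as its even part. By \cite{LPXZ}, its Verma module $V(c_L,c_M,h_L,h_M)$ is reducible exactly when $\phi(n)=2h_M+\frac{n^2-1}{12}c_M$ vanishes at a positive integer. Jiang, Liu, Pei and Zhao \cite{JLPZ} described this module under the hypothesis
\begin{equation}\label{hyp}
c_M\neq0,\qquad \phi(p)=0\quad\text{for some }p\in\bZ_+,
\end{equation}
and settled Radobolja's conjecture along the way. Their results for $W(2,2)$ have since been used to construct a tensor category \cite{APRY}. Our purpose is to give a simpler proof of their three main theorems, which we now state.

We assume \eqref{hyp} throughout and keep $c_L,c_M,h_M$ fixed. Write $V(h)=V(c_L,c_M,h,h_M)$, and let $L(h)$ be its irreducible quotient. For $r\in\bZ$ put
\begin{equation}\label{hpr}
h_{p,r}=-\frac{p^2-1}{24}c_L+\frac{(41p+5)(p-1)}{48}+\frac{(1-r)p}{2}-\frac{1+(-1)^p}{8}p .
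\end{equation}
The module $V(h)$ is \emph{atypical} if $h=h_{p,r}$ for some $r\in\bZ_+$, and \emph{typical} otherwise. Elements $\rS,\rR\in U(\g_-)$ are defined explicitly in \eqref{SR}. To treat both parities of $p$ together, set
\[
(\rZ,d)=\begin{cases}(\rS,\,p)&\text{if $p$ is even},\\ (\rR,\,p/2)&\text{if $p$ is odd}.\end{cases}
\]

\begin{maintheo}[Theorems \ref{singular}, \ref{necessity}, \ref{sufficiency}, \ref{form}]\label{MT1}\

$(1)$ The singular vectors of $V(h)$ are the nonzero multiples of $\rZ^k\one$, $k\in\bN$.

$(2)$ The module $V(h)$ has a subsingular vector if and only if $h=h_{p,r}$ for some $r\in\bZ_+$. Up to a scalar and modulo $\langle\rZ\one\rangle$, this vector is unique and equals
\[
\rT_{p,r}\one=(\rT^r+v_1\rT^{r-1}+\dots+v_{r-1}\rT+v_r)\one .
\]
Here $\rT=\rT_{p,1}$ is as in Definition \ref{defT}, and $v_i\in U(\g_-)_{ip}$ is a polynomial in the $M_{-n}$ with $n\neq p$.
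\end{maintheo}

\begin{maintheo}[Theorem \ref{maximal}]\label{MT2}
The maximal submodule of $V(h)$ is generated by $\rZ\one$ in the typical case, and by $\rT_{p,r}\one$ if $h=h_{p,r}$ with $r\in\bZ_+$. Respectively,
\begin{align*}
\ch L(h)&=q^{h}(1-q^d)\prod_{k\geq1}\frac{1+q^{k-\frac12}}{(1-q^k)^2},\\
\ch L(h_{p,r})&=q^{h_{p,r}}(1-q^d)(1-q^{rp})\prod_{k\geq1}\frac{1+q^{k-\frac12}}{(1-q^k)^2}.
\end{align*}
\end{maintheo}

\begin{maintheo}[Theorem \ref{series}]\label{MT3}
In the typical case,
\[
V(h)\supset\langle\rZ\one\rangle\supset\langle\rZ^2\one\rangle\supset\cdots
\]
is an infinite composition series. If $h=h_{p,r}$ with $r\in\bZ_+$, it becomes one after the refinements
\begin{align*}
&\langle\rS^k\one\rangle\supset\langle\rT_{p,r-2k}\rS^k\one\rangle\supset\langle\rS^{k+1}\one\rangle,&&0\leq k\leq\lfloor\tfrac{r-1}{2}\rfloor,&&\text{if $p$ is even},\\
&\langle\rR^k\one\rangle\supset\langle\rT_{p,r-k}\rR^k\one\rangle\supset\langle\rR^{k+1}\one\rangle,&&0\leq k\leq r-1,&&\text{if $p$ is odd}.
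\end{align*}
\end{maintheo}

As in \cite{JLPZ}, the argument also covers $W(2,2)$; see Corollary \ref{W22}.

The proof in \cite{JLPZ}, the only one we know of, follows highest terms for a total ordering of the PBW basis through a series of cases. It produces $\rT$ from a rank computation for a block matrix, studies the commutators of $\rT$ with $\g_+$, and then solves a triangular system for $\rT_{p,r}$. Two observations replace these steps.

First, we give $L$, $Q$, $M$ the heights $1$, $0$, $-1$. The associated graded space of $V(h)$ is then a polynomial superalgebra on which every positive mode acts as a multiple of one partial derivative. This refines the idea of \cite{Bi,JP,R}, where vectors are graded by the number of factors from the abelian ideal and a derivative formula is proved for a suitably chosen extreme mode. Since our formula holds for all modes at once, the leading term of a singular or subsingular vector can be read off directly.

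Second, we consider all vectors of $V(h)/\langle\rZ\one\rangle$ that are killed by the positive modes of $M$ and $Q$. For such a vector $v$ of degree $kp$, let $\tau(v)$ be the coefficient of $L_{-p}^k\one$. A computation with quadratic terms gives
\[
\tau(L_pv)=2kp\,(h-h_{p,k})\,\tau(v).
\]
For singular $v$ this is the computation that gives the necessary condition in \cite{R,JLPZ}. In the present generality it can be iterated, and it then shows that the contravariant form on the quotient is degenerate at $h=h_{p,r}$. So the subsingular vectors exist for all $r$, and no linear system has to be solved.

Section 2 sets up the filtration. Sections 3 and 4 prove the two parts of Main Theorem \ref{MT1}, and Section 5 proves Main Theorems \ref{MT2} and \ref{MT3}. The only outside facts used are the PBW theorem and the existence of the contravariant form.

The ground field is $\bC$. We write $\bN=\{0,1,\dots\}$ and $\bZ_+=\{1,2,\dots\}$, and $\langle v\rangle$ is the submodule generated by $v$. The indices $s,t$ always lie in $\bZ+\frac12$.

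\section{Preliminaries}

This section fixes notation and introduces the height filtration.

\subsection{The N=1 BMS superalgebra}

\begin{defi}[\cite{BDMT}]
The Lie superalgebra $\g$ has even basis elements $L_n,M_n$ $(n\in\bZ)$, $\mathbf c_L,\mathbf c_M$ and odd basis elements $Q_s$. Its nonzero brackets are
\begin{align*}
[L_m,L_n]&=(m-n)L_{m+n}+\delta_{m+n,0}\tfrac{m^3-m}{12}\mathbf c_L,&
[L_m,Q_s]&=(\tfrac m2-s)Q_{m+s},\\
[L_m,M_n]&=(m-n)M_{m+n}+\delta_{m+n,0}\tfrac{m^3-m}{12}\mathbf c_M,&
[Q_s,Q_t]&=2M_{s+t}+\delta_{s+t,0}\tfrac{4s^2-1}{12}\mathbf c_M.
\end{align*}
\end{defi}

The modes with positive and negative index span $\g_+$ and $\g_-$, and $L_0,M_0,\mathbf c_L,\mathbf c_M$ span $\g_0$. For $n\in\frac12\bZ$ put
\[
X_n=\begin{cases}M_n-\delta_{n,0}h_M&\text{if }n\in\bZ,\\ Q_n&\text{if }n\notin\bZ.\end{cases}
\]
On our modules $\mathbf c_L,\mathbf c_M$ act as $c_L,c_M$. The last two relations then read
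\begin{equation}\label{rel}
\begin{aligned}
{}[L_m,X_n]&=(m-n)X_{m+n}+\delta_{m+n,0}\,m\phi(m)\qquad(n\in\bZ),\\
[Q_s,Q_t]&=2X_{s+t}+\delta_{s+t,0}\,\phi(2s).
\end{aligned}
\end{equation}
By \eqref{hyp} we have $\phi(n)=\frac{c_M}{12}(n^2-p^2)$, which vanishes only for $n=\pm p$.

\subsection{Verma modules}

The Verma module $V=V(h)$ is the free $U(\g_-)$-module on a vector $\one$ with $\g_+\one=0$, $L_0\one=h\one$ and $X_0\one=0$. It has a PBW basis of \emph{monomials}
\[
M_{-i_1}\cdots M_{-i_a}\,Q_{-s_1}\cdots Q_{-s_b}\,L_{-j_1}\cdots L_{-j_c}\one,
\]
where $i_1\geq\dots\geq i_a>0$, $s_1>\dots>s_b>0$ and $j_1\geq\dots\geq j_c>0$. For a submodule or quotient $N$ of $V$, let $N_n$ be its part of \emph{degree} $n$, on which $L_0=h+n$, and put $\ch N=\sum_n(\dim N_n)q^{h+n}$. We grade $U(\g_-)\cong V$ in the same way. Thus
\[
\ch V(h)=q^h\prod_{k\geq1}\frac{1+q^{k-\frac12}}{(1-q^k)^2}.
\]

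A \emph{singular vector} is a common eigenvector of $\g_0$ that is killed by $\g_+$. Let $J'=J'(h)$ be the submodule generated by the singular vectors of positive degree, and put $L'=L'(h)=V/J'$. A \emph{subsingular vector} is a vector of $V$ of positive degree whose image in $L'$ is singular.

Let $J=J(h)$ be the maximal submodule of $V$. It is the radical of the usual contravariant form (see \cite[Section 3.1]{LPXZ} for its construction). Hence $L(h)=V/J$ has a nondegenerate symmetric bilinear form, for which different degrees are orthogonal and
\begin{equation}\label{contra}
(\one,\one)=1,\qquad (L_nu,v)=(u,L_{-n}v),\qquad (X_nu,v)=(u,X_{-n}v).
\end{equation}

\subsection{The height filtration}

Define \emph{heights} by
\[
\hgt L_n=1,\qquad \hgt Q_s=0,\qquad \hgt X_n=-1\qquad(n\in\bZ).
\]
The height of a word in these generators is the sum of the heights of its letters. Let $F_j\subset V$, $j\in\bZ$, be the span of the monomials of height at most $j$. This filtration is finite in each degree. Replacing $L_{-n},M_{-n},Q_{-s}$ in a monomial by $l_n,m_n,\xi_s$, we identify $\gr V=\bigoplus_jF_j/F_{j-1}$ with
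\[
P=\bC[l_n,m_n: n>0]\otimes\Lambda[\xi_s:s>0].
\]

\begin{lem}\label{fock}
Each generator $x$ maps $F_j$ into $F_{j+\hgt x}$, and so induces an operator $\bar x$ on $P$. We have $\bar L_0=\bar X_0=0$. For $n,s>0$, the operators $\bar L_{-n},\bar M_{-n},\bar Q_{-s}$ are left multiplication by $l_n,m_n,\xi_s$, and
\[
\bar L_n=n\phi(n)\frac{\partial}{\partial m_n},\qquad
\bar M_n=n\phi(n)\frac{\partial}{\partial l_n},\qquad
\bar Q_s=\phi(2s)\frac{\partial}{\partial \xi_s}.
\]
In particular $\bar L_p=0$, that is, $L_pF_j\subset F_j$.
\end{lem}

\begin{proof}
Every term in the bracket of two generators $x,y$ has height less than $\hgt x+\hgt y$, except for the two scalar terms in \eqref{rel}, where both heights are $0$. The substitution $L_0\one=h\one$ also lowers the height. So rewriting $x\cdot(\text{monomial})$ in the PBW basis never raises the height. To find the terms of top height, we may let the generators supercommute up to those two scalars, and let all nonnegative modes kill $\one$. This gives the stated operators.
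\end{proof}

A submodule $N\subset V$ and the quotient $V/N$ inherit filtrations, again written $F_j$. The space $\gr N$ is an ideal of $P$ stable under all $\bar x$, it has the same graded dimension as $N$, and $\gr(V/N)=P/\gr N$. The \emph{symbol} $\sigma(v)$ of a vector $v\neq0$ is its class in $F_j/F_{j-1}$, where $j$ is minimal with $v\in F_j$. If $xv=0$, then $\bar x\sigma(v)=0$.

\section{Classification of singular vectors}

We first write down the singular vectors, and then use symbols to show that there are no others.

\subsection{The vectors $\rS\one$ and $\rR\one$}

Put $f_0=1$, put $f_i=0$ for $i<0$, and define polynomials in the $M_{-n}$ recursively by
\[
S_i=\sum_{j<i}f_jM_{j-i}\quad(i\leq p),\qquad f_i=\frac{6\,S_i}{i(p-i)c_M}\quad(0<i<p).
\]
Thus $S_i=\frac{c_M}{6}i(p-i)f_i$ for all $i<p$. Set
\begin{equation}\label{SR}
\rS=S_p,\qquad\text{and, for odd $p$,}\qquad \rR=\sum_{0\leq i<p/2}f_i\,Q_{i-\frac p2}.
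\end{equation}

\begin{pro}\label{existSR}
The vector $\rS\one$ is singular in $V(h)$, and so is $\rR\one$ if $p$ is odd.
\end{pro}

\begin{proof}
Both vectors are killed by $X_0$ and by the $M_n$ with $n>0$, and $\rS\one$ is killed by the $Q_s$ with $s>0$. Fix $n\in\bZ_+$. For a polynomial $f$ in the $M_{-j}$ we have $L_nf\one=(Df)\one$, where $D$ is the derivation sending $M_{-j}$ to $(n+j)M_{n-j}$, $n\phi(n)$ or $0$, according as $j>n$, $j=n$ or $j<n$. We claim that
\begin{equation}\label{Df}
Df_i=\bigl(i-\tfrac{3n+p}{2}\bigr)f_{i-n}\qquad(i<p).
\end{equation}
This is trivial for $i\leq0$. If $0<i\leq p$ and it holds for all smaller indices, then
\begin{align*}
DS_i&=\sum_{j<i-n}\Bigl(\bigl(j-\tfrac{n+p}{2}\bigr)+(n+i-j)\Bigr)f_jM_{j+n-i}+n\phi(n)f_{i-n}\\
&=\frac{c_M}{6}\Bigl(\bigl(i+\tfrac{n-p}{2}\bigr)(i-n)(p+n-i)+\tfrac{n(n^2-p^2)}{2}\Bigr)f_{i-n}\\
&=\frac{c_M}{6}\,i(p-i)\bigl(i-\tfrac{3n+p}{2}\bigr)f_{i-n}.
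\end{align*}
For $i<p$ this proves \eqref{Df}, and for $i=p$ it gives $L_n\rS\one=0$.

Let $p$ be odd. By \eqref{Df},
\[
L_n\rR\one=\sum_{i<p/2}\bigl(i-\tfrac{3n+p}{2}\bigr)f_{i-n}Q_{i-\frac p2}\one+\sum_{j+n<p/2}\bigl(\tfrac{n+p}{2}-j\bigr)f_jQ_{j+n-\frac p2}\one=0 .
\]
Finally, $Q_{\frac p2-i}\rR\one=(2S_i+\phi(p-2i)f_i)\one=0$ for all integers $i<p/2$, because $\phi(p-2i)=-\frac{c_M}{3}i(p-i)$.
\end{proof}

\subsection{All singular vectors}

Let $I\subset P$ be the ideal $(m_p)$ if $p$ is even, and $(m_p,\xi_{p/2})$ if $p$ is odd.

\begin{lem}\label{embed}
The homomorphism $V(h+d)\to V(h)$ with $\one\mapsto\rZ\one$ is injective, and $\gr\langle\rZ\one\rangle=I$.
\end{lem}

\begin{proof}
We have $\sigma(\rS\one)=m_p$. For odd $p$ we have $\sigma(\rR\one)=\xi_{p/2}$, and $\sigma(Q_{-p/2}\rR\one)\in m_p+\xi_{p/2}P$ since $Q_{-p/2}^2=M_{-p}$. So $I\subset\gr\langle\rZ\one\rangle$. The Hilbert series of $P/I$ is that of $P$ multiplied by $1-q^p$ for even $p$, and by $(1-q^p)/(1+q^{p/2})$ for odd $p$. Both factors equal $1-q^d$. Hence
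\[
\dim P_{n-d}=\dim I_n\leq\dim\langle\rZ\one\rangle_n\leq\dim V(h+d)_{n-d}=\dim P_{n-d},
\]
and equality holds throughout.
\end{proof}

\begin{theo}\label{singular}
The singular vectors of $V(h)$ are the nonzero multiples of $\rZ^k\one$, $k\in\bN$. In particular $J'=\langle\rZ\one\rangle$.
\end{theo}

\begin{proof}
Composing the embeddings of Lemma \ref{embed}, we see that each $\rZ^k\one$ is singular.

On $V\cong U(\g_-)$, the operator $X_0$ is the derivation that sends $L_{-n}$ to $nM_{-n}$ and kills all $M_{-n}$ and $Q_{-s}$. It therefore maps $F_j$ into $F_{j-2}$, and the resulting operator on $P$ is $\Delta=\sum_n nm_n\,\partial/\partial l_n$. In particular $X_0$ is locally nilpotent. So the singular vectors of degree $n$ are the nonzero elements of
\[
K_n=\{u\in V_n:\g_+u=0,\ X_0u=0\}.
\]
By Lemma \ref{fock}, the symbol of such an element involves only $l_p$, $m_p$ and, for odd $p$, $\xi_{p/2}$. It is killed by $\Delta$, so it does not involve $l_p$. The remaining variables give one monomial in each degree $kd$ and none in other degrees. Thus $\dim K_{kd}\leq1$, and $K_n=0$ for $n\notin d\bN$.
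\end{proof}

\begin{rem}
The $f_i$ and the formula for $\rR$ are taken from \cite[Section 3.2]{JLPZ}. Their recursion is the Frobenius recursion for Hill's equation, and \eqref{Df} was suggested by the classical fact that solutions of that equation are densities of weight $-\frac12$ (see \cite{O}).

By Theorem \ref{singular}, $\rS\one$ is the only singular vector of degree $p$ in which $M_{-p}\one$ has coefficient $1$, so it is the vector $\rS\one$ of \cite{JLPZ}. The product formula printed in \cite[Proposition 3.1]{JLPZ} should be replaced by \eqref{SR}. For $p=3$ it gives $M_{-2}M_{-1}$ the coefficient $3/c_M$, whereas \eqref{SR} and \cite[Example 3.2]{JLPZ} both give $6/c_M$.
\end{rem}

\section{Classification of subsingular vectors}

We now work in $L'=L'(h)$. By Section 3, $\gr L'$ is the algebra $P'=P/I$, obtained by deleting the variable $m_p$ and, for odd $p$, the variable $\xi_{p/2}$. Call a monomial \emph{reduced} if it contains neither $M_{-p}$ nor $Q_{-p/2}$. The reduced monomials of height at most $j$ form a basis of $F_j\subset L'$. Up to nonzero scalars, the positive modes induce all partial derivatives of $P'$ except $\partial/\partial l_p$.

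\subsection{The necessary condition}

Put
\[
\Omega=\{v\in L':X_nv=0\text{ for all }n>0\}.
\]
This graded space is stable under $\g_+$, because the $X_n$ with $n>0$ span an ideal of $\g_+$. The symbols of its elements lie in the common kernel of the corresponding $\bar X_n$, which is
\[
C=\bC[\,l_p,\ m_n\ (n\neq p)\,]\subset P'.
\]
A monomial of $C_{kp}$ other than $l_p^k$ has at most $k-1$ factors $l_p$ and at least one factor $m_n$. Therefore
\begin{equation}\label{gap}
\text{every monomial of $C_{kp}$ other than $l_p^k$ has height at most $k-2$.}
\end{equation}
In particular, each $v\in\Omega_{kp}$ lies in $F_k$, and its class in $F_k/F_{k-1}$ is $\tau(v)\,l_p^k$ for a scalar $\tau(v)$ that depends linearly on $v$.

Because of the gap in \eqref{gap}, we will be able to approximate $v$ by means of the element
\[
\rE=L_{-p}+\sum_{0<n<p}a_nM_{n-p}L_{-n}+\sum_{0<s<p/2}b_sQ_{s-p}Q_{-s},
\]
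where
\[
a_n=-\frac{p+n}{n\phi(n)},\qquad b_s=\frac{s+p/2}{\phi(2s)}=\frac{6}{(2s-p)c_M}=-b_{p-s}.
\]
These coefficients already occur in the proofs of the necessary condition in \cite{R,JLPZ}. Note that $\rE F_j\subset F_{j+1}$ and $\sigma(\rE^j\one)=l_p^j$.

\begin{lem}\label{approx}
Let $k\in\bZ_+$. Then in $L'$:
\begin{itemize}
\item[(a)] $X_n\rE^k\one\in F_{k-2+\hgt X_n}$ for all $n>0$;
\item[(b)] $L_p\rE^k\one\equiv2kp\,(h-h_{p,k})\,\rE^{k-1}\one\pmod{F_{k-2}}$.
\end{itemize}
\end{lem}

\begin{proof}
For $x\in\g_+$ we have
\begin{equation}\label{leibniz}
x\rE^k\one=\sum_{j=0}^{k-1}\rE^{k-1-j}[x,\rE]\rE^j\one .
\end{equation}

(a) We compute $[X_n,\rE]$ modulo words of height less than $\hgt X_n$:
\begin{align*}
[M_n,\rE]&\equiv\bigl(p+n+a_n\,n\phi(n)\bigr)M_{n-p}=0&&(0<n<p),\\
[Q_s,\rE]&\equiv\bigl(s+\tfrac p2-b_s\,\phi(2s)\bigr)Q_{s-p}=0&&(0<s<p,\ s\neq\tfrac p2),
\end{align*}
where $b_{p-s}=-b_s$ is used for $s>p/2$. In the remaining cases, either $n\geq p$, or $p$ is odd and $n=p/2$. Then $[X_n,\rE]$ is congruent to a multiple of $X_{n-p}$, and $\bar X_{n-p}\,l_p^j=0$ in $P'$. So $[X_n,\rE]\rE^j\one\in F_{j-1+\hgt X_n}$ for all $n>0$, and \eqref{leibniz} gives (a).

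(b) We have
\begin{align*}
[L_p,\rE]={}&2pL_0+\tfrac{p^3-p}{12}c_L+\sum_{0<n<p}a_n\bigl((2p-n)M_nL_{-n}+(p+n)M_{n-p}L_{p-n}\bigr)\\
&+\sum_{0<s<p/2}b_s\bigl((\tfrac{3p}{2}-s)Q_sQ_{-s}+(\tfrac p2+s)Q_{s-p}Q_{p-s}\bigr).
\end{align*}
The quadratic words have height $0$. The operators $\bar L_{p-n}$ and $\bar Q_{p-s}$ kill $l_p^j$, while $\bar M_n\bar L_{-n}$ and $\bar Q_s\bar Q_{-s}$ multiply it by $n\phi(n)$ and $\phi(2s)$. Hence, modulo $F_{j-1}$, the operator $[L_p,\rE]$ multiplies $\rE^j\one$ by
\begin{equation}\label{scalar}
2p(h+jp)+\tfrac{p^3-p}{12}c_L-\sum_{0<n<p}(p+n)(2p-n)+\sum_{0<s<p/2}(\tfrac p2+s)(\tfrac{3p}{2}-s).
\end{equation}
The summands are $2p^2+n(p-n)$ and $p^2-(\frac p2-s)^2$, so the two sums are
\[
\frac{p(p-1)(13p+1)}{6}\qquad\text{and}\qquad p^2\Bigl\lfloor\frac p2\Bigr\rfloor-\frac{p^3-p}{24}.
\]
Since $\lfloor\frac p2\rfloor=\frac{p-1}{2}+\frac{1+(-1)^p}{4}$, comparison with \eqref{hpr} shows that \eqref{scalar} equals $2p(h-h_{p,1}+jp)$. Its sum over $0\leq j<k$ is $2kp(h-h_{p,k})$, and \eqref{leibniz} gives (b).
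\end{proof}

\begin{pro}\label{key}
For $k\in\bZ_+$ and $v\in\Omega_{kp}$,
\[
v\equiv\tau(v)\,\rE^k\one\pmod{F_{k-2}}\qquad\text{and}\qquad\tau(L_pv)=2kp\,(h-h_{p,k})\,\tau(v).
\]
\end{pro}

\begin{proof}
The vector $v-\tau(v)\rE^k\one$ lies in $F_{k-1}$. By Lemma \ref{approx}(a), its class in $F_{k-1}/F_{k-2}$ is killed by all $\bar X_n$ with $n>0$. This class is thus an element of $C_{kp}$ of height $k-1$, so it is zero by \eqref{gap}. The second assertion follows from Lemma \ref{approx}(b), since $L_p$ preserves $F_{k-2}$.
\end{proof}

\begin{theo}\label{necessity}
Suppose that $0\neq v\in L'_n$, $n>0$, and $\g_+v=0$. Then $n=rp$ and $h=h_{p,r}$ for some $r\in\bZ_+$, and $\tau(v)\neq0$. Moreover, $v$ is unique up to a scalar, and $X_0v=0$, so $v$ is singular.
\end{theo}

\begin{proof}
The symbol of $v$ is killed by every partial derivative except $\partial/\partial l_p$, so it is a multiple of some $l_p^r$. Thus $n=rp$ and $\tau(v)\neq0$. As $L_pv=0$, Proposition \ref{key} gives $h=h_{p,r}$, and this determines $r$. We have just seen that $\tau$ is injective on the vectors of degree $rp$ killed by $\g_+$, which proves uniqueness. The vector $X_0v$ is also killed by $\g_+$ and lies in $F_{r-1}$, so it is zero.
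\end{proof}

\subsection{The sufficient condition}

\begin{theo}\label{sufficiency}
If $h=h_{p,r}$ with $r\in\bZ_+$, then $L'$ has a singular vector of degree $rp$.
\end{theo}

\begin{proof}
A vector of lowest degree in a nonzero proper submodule is killed by $\g_+$. By Theorem \ref{necessity}, it is therefore enough to show that $L'$ is reducible. Suppose instead that $L'=L(h)$.

For $u\in V$ let $\lambda(u)$ be the coefficient of the monomial $L_{-p}^r\one$. The subspace $\sum_{n>0}X_{-n}V$ is spanned by the monomials containing an $M$ or a $Q$, so $\lambda$ vanishes on it. This subspace is $\g_-$-stable and contains $\rZ\one$, so it contains $J'$. Hence $\lambda$ descends to $L'$.

The form \eqref{contra} is nondegenerate, so $\lambda=(v,\cdot\,)$ for some $v\in L'_{rp}$. For $n>0$ we have $(X_nv,u)=\lambda(X_{-n}u)=0$ for all $u$, and so $v\in\Omega$. Applying Proposition \ref{key} $r$ times, we obtain the contradiction
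\[
1=(v,L_{-p}^r\one)=(L_p^rv,\one)=\tau(L_p^rv)=\tau(v)\prod_{k=1}^r2kp\,(h-h_{p,k})=0.\qedhere
\]
\end{proof}

It remains to express this singular vector through the one for $r=1$.

\begin{defi}\label{defT}
Let $\rT\in U(\g_-)_p$ be the unique combination of reduced monomials such that $L_{-p}$ has coefficient $1$ and $\rT\one$ is singular in $L'(h_{p,1})$.
\end{defi}

These properties also characterize the element $\rT$ of \cite[Section 4.1]{JLPZ}, so the two elements agree.

\begin{lem}\label{powers}
For every $h\in\bC$, $j\in\bN$ and $n\geq0$, we have $X_n\rT^j\one=0$ in $L'(h)$.
\end{lem}

\begin{proof}
Consider the homomorphism $V(h_{p,1}+p)\to L'(h_{p,1})$ with $\one\mapsto\rT\one$. The image of $\rZ\one$ has degree $p+d$ and is killed by $\g_+$, so it is zero by Theorem \ref{necessity}. We obtain a homomorphism $\theta\colon L'(h_{p,1}+p)\to L'(h_{p,1})$.

Identify every $L'(h)$ with $U(\g_-)/U(\g_-)\rZ$. Then $\theta$ is right multiplication by $\rT$. The action of $X_n$ on this space does not depend on $h$, because moving $X_n$ to the right through a monomial produces only other $X_m$ and scalars independent of $h$. So $\theta$ commutes with $X_n$, and $X_n\rT^j\one=\theta^j(X_n\one)=0$.
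\end{proof}

\begin{theo}\label{form}
Let $r\in\bZ_+$. There is a unique element
\[
\rT_{p,r}=\rT^r+v_1\rT^{r-1}+\dots+v_{r-1}\rT+v_r,
\]
with each $v_i\in U(\g_-)_{ip}$ a polynomial in the $M_{-n}$, $n\neq p$, such that $\rT_{p,r}\one$ is singular in $L'(h_{p,r})$.
\end{theo}

\begin{proof}
By Lemma \ref{powers}, the vectors $M_{-i_1}\cdots M_{-i_a}\rT^j\one$, with $i_1\geq\dots\geq i_a>0$ all different from $p$, lie in $\Omega$. Their symbols are exactly the monomials of $C$, so they form a basis of $\Omega$. Expand in this basis the vector of Theorem \ref{sufficiency}, normalized by $\tau=1$.
\end{proof}

This completes the proof of Main Theorem \ref{MT1}.

\section{Characters and composition series}

We first show that the subsingular vector generates $J'$. The identity below comes from \cite[Section 5]{JLPZ}, and our proof follows the same induction.

\begin{lem}\label{generate}
In $V(h_{p,r})$ we have $X_{rp-d}\,\rT_{p,r}\one=r!\,p^r\,\rZ\one$.
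\end{lem}

\begin{proof}
By Lemma \ref{powers}, $X_n\rT^j\one\in J'$ for all $n\geq0$. Now $J'_d=\bC\rZ\one$, and $J'$ vanishes in lower degrees. So $X_{rp-d}$ kills $v_i\rT^{r-i}\one$ for $i>0$, and it sends $\rT^r\one$ to a multiple of $\rZ\one$. Let $\varepsilon(u)$ be the coefficient of the monomial $X_{-d}\one$ in $u\in V$. Since $\varepsilon(\rZ\one)=\varepsilon(X_{-d}\one)=1$, it suffices to prove
\begin{equation}\label{step}
\varepsilon(X_{kp-d}\rT^k\one)=kp\;\varepsilon(X_{(k-1)p-d}\rT^{k-1}\one)\qquad(k\in\bZ_+).
\end{equation}

By Proposition \ref{key}, $\rT-\rE$ is a combination of reduced monomials of negative height, and each of these contains an $M$. Therefore
\[
\rT\in L_{-p}+\sum_{0<s<p/2}b_sQ_{s-p}Q_{-s}+\sum_{0<a<p}M_{-a}U(\g_-).
\]
Put $n=kp-d$ and $v=\rT^{k-1}\one$, so that $X_nv=0$. Then $X_nL_{-p}v=kp\,X_{n-p}v$, which gives the right side of \eqref{step}. The last sum contributes nothing, since $M_{-a}$ commutes with $X_n$ and $\varepsilon(M_{-a}V)=0$. Finally, $X_nQ_{s-p}Q_{-s}v$ is zero for even $p$, and for odd $p$ it equals
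\[
2Q_{-s}X_{n+s-p}v-2Q_{s-p}X_{n-s}v .
\]
Here $X_{n-s}v=0$, as it has negative degree. If $k\geq2$, then $X_{n+s-p}v\in J'_{d-s}=0$. If $k=1$, the first term lies in $M_{s-p/2}V$, on which $\varepsilon$ vanishes.
\end{proof}

\subsection{Maximal submodules and characters}

Lemma \ref{embed} gives $\ch L'=(1-q^d)\ch V$. So the next result implies Main Theorem \ref{MT2}.

\begin{theo}\label{maximal}
If $V(h)$ is typical, then $J=J'$. If $h=h_{p,r}$ with $r\in\bZ_+$, then
\[
J=\langle\rT_{p,r}\one\rangle,\qquad J/J'\cong L(h+rp),\qquad \ch L(h)=(1-q^{rp})\ch L'(h).
\]
\end{theo}

\begin{proof}
Let $N$ be a nonzero proper submodule of $L'$, and apply Theorem \ref{necessity} to a vector of lowest degree in $N$. It shows that $h=h_{p,r}$ for some $r\in\bZ_+$, that $N$ vanishes in degrees below $rp$, and that $\rT_{p,r}\one\in N$. This settles the typical case. In the atypical case it gives $l_p^rP'\subset\gr N$.

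We claim that $\gr N=l_p^rP'$. Let $g=\sum_{i\geq k}l_p^i\,g_i\in\gr N$ be homogeneous in degree, where the $g_i$ do not involve $l_p$ and $g_k\neq0$. Choose a monomial occurring in $g_k$ and apply the corresponding product of partial derivatives, which preserves $\gr N$. It sends $g_k$ to a nonzero constant. It kills the $g_i$ with $i>k$, since they have smaller degree. Hence $l_p^k\in\gr N$, so $k\geq r$, as claimed.

All nonzero proper submodules of $L'$ thus have the same character, and they all lie in $J/J'$. So $J/J'$ is the only one. It is irreducible and generated by the singular vector $\rT_{p,r}\one$, and its character is $q^{rp}\ch L'$. Finally, in $V$ we have $J=\langle\rT_{p,r}\one\rangle+J'=\langle\rT_{p,r}\one\rangle$ by Lemma \ref{generate}.
\end{proof}

\subsection{Composition series}

Put $V^k=\langle\rZ^k\one\rangle\subset V(h)$. These submodules have zero intersection, since $V^k$ starts in degree $kd$. Let $e=2d/p$, so that $e=2$ for even $p$ and $e=1$ for odd $p$. The following is Main Theorem \ref{MT3}, with the composition factors identified.

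\begin{theo}\label{series}
Let $k\in\bN$. If $h=h_{p,r}$ for an integer $r>ke$, then $W^k=\langle\rT_{p,r-ke}\rZ^k\one\rangle$ lies between $V^k$ and $V^{k+1}$, and
\[
V^k/W^k\cong L(h_{p,r-ke}),\qquad W^k/V^{k+1}\cong L(h_{p,ke-r}).
\]
Otherwise $V^k/V^{k+1}\cong L(h+kd)$.
\end{theo}

\begin{proof}
Lemma \ref{embed} gives an isomorphism $V(h+kd)\cong V^k$ that carries $J'(h+kd)$ onto $V^{k+1}$. By \eqref{hpr}, $h_{p,r}+kd=h_{p,r-ke}$ and $h_{p,r}+rp=h_{p,-r}$ for all $r\in\bZ$. In particular, $V(h+kd)$ is atypical exactly when $h=h_{p,r}$ for an integer $r>ke$. Now apply Theorem \ref{maximal} to $V(h+kd)$.
\end{proof}

The same proof recovers the results of \cite{R,JLPZ} for the even part of $\g$, including Radobolja's conjecture.

\begin{cor}\label{W22}
Under \eqref{hyp}, Main Theorems \ref{MT1}--\ref{MT3} hold for Verma modules over $W(2,2)$ with the following changes. The statements for even $p$ are used for every $p$, the factors $1+q^{k-\frac12}$ are omitted, and $h_{p,r}$ is replaced by
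\[
h'_{p,r}=-\frac{p^2-1}{24}c_L+\frac{(13p+1)(p-1)}{12}+\frac{(1-r)p}{2}.
\]
\end{cor}

\begin{proof}
Delete the $Q_s$ and $\xi_s$ everywhere, and take $(\rZ,d)=(\rS,p)$. The last sum in \eqref{scalar} disappears, which turns $h_{p,r}$ into $h'_{p,r}$. The arguments are otherwise unchanged.
\end{proof}

\end{document}
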